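\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\eps}{\epsilon}

\title{Galois sections of certain generalized Fermat curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass{11G30 (primary), 11F80, 14H30 (secondary)}
\keywords{Galois representation, modularity, section conjecture, hypergeometric family, Fermat curve}

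\begin{abstract}
Using the modularity of residual Galois representations, this paper shows that every locally geometric Galois section of certain projective curves over $\Q$ comes from a rational point. The curves include $y^2=x^p+1$, $y^3=x^p+1$ and $x^p+y^p=2z^p$ for all primes $p\geq 7$. They also include each nontrivial twisted Fermat curve with odd, pairwise coprime coefficients, for a set of prime exponents of positive density. No assumption is made on the Jacobian of the curve. The technique is to evaluate a hypergeometric local system at the section, and to use the resulting representation to find an \'etale cover whose Jacobian has a quotient of analytic rank zero.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{} The potential automorphy theorem of \cite{bl} rests on a passage from Galois theory to geometry: a residual representation is shown to come from a point of the base of a hypergeometric family. The point exists only after an extension of the ground field. Grothendieck's section conjecture predicts that no extension is needed when one is given Galois data for \emph{all} local systems on the base, in a compatible way. The purpose of this paper is to prove some cases of that prediction. I start with the definitions.

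A \emph{curve} will mean a smooth, projective, geometrically connected curve over $\Q$, and an affine equation stands for its smooth projective model. We write $G_\Q$ for the absolute Galois group of $\Q$. For each place $v$ we fix an embedding $\Qbar\to\Qbar_v$, giving a decomposition group $G_v$. A curve $X$ has an exact sequence
$$1\to\pi_1(X_{\Qbar})\to\pi_1(X)\to G_\Q\to 1,$$
and a point $x\in X(\Q)$ gives a splitting $s_x$, well defined up to conjugation by $\pi_1(X_{\Qbar})$. In the same way, a point of $X(\Q_v)$ gives a splitting over $G_v$.

\begin{definition}
A \emph{section} of $X$ is a continuous splitting $s$ of this sequence. It is \emph{geometric} if it is $\pi_1(X_{\Qbar})$-conjugate to $s_x$ for some $x\in X(\Q)$. It is a \emph{Selmer section} if for every place $v$ the restriction $s|_{G_v}$ is $\pi_1(X_{\Qbar})$-conjugate to $s_{x_v}$ for some $x_v\in X(\Q_v)$.
\end{definition}

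The section conjecture asserts that every section of a curve of genus at least 2 is geometric. Its global part is the assertion that every Selmer section is geometric, and that is the part considered here.

\begin{theorem}\label{main}
Suppose that the curve $X$ admits a nonconstant morphism to one of the following curves, where $p$ denotes a prime.
\begin{enumerate}
\item The curve $y^r=x^p+1$, where $r\in\{2,3\}$ and $p\geq 7$.
\item The curve $Ax^p+By^p=Cz^p$, where $A,B,C$ are nonzero integers with all prime factors in a finite set $S$, and $p$ exceeds a constant depending only on $S$. Here we require that $2\in S$, and that $-1$, $2$ and $1/2$ are the only $\lambda\in\Q$ for which both $\lambda$ and $1-\lambda$ are $S$-units.
\item The curve $Ax^p+By^p=Cz^p$, where $A,B,C$ are odd and pairwise coprime, $|ABC|>1$, and $p\equiv-1$ modulo a certain positive integer $M(A,B,C)$.
\end{enumerate}
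Then every Selmer section of $X$ is geometric.
\end{theorem}

Case (1) covers the curve $x^p+y^p=2z^p$, since on it $w=(x^p-y^p)/(2z^p)$ and $u=-xy/z^2$ satisfy $w^2=u^p+1$. Case (2) applies to $S=\{2,L\}$ whenever the odd prime $L$ is neither a Fermat nor a Mersenne prime.

The rational points of these curves were determined by Darmon and Merel \cite{dm} in case (1), by the argument of Serre and Mazur \cite[\S4.3]{serre-duke} in case (2), and by Halberstadt and Kraus \cite{hk} in case (3). The choice of elliptic curves and the ways of eliminating newforms used below are theirs, and the hypergeometric point of view is Darmon's \cite{darmon}. What is added here is the following.
\begin{itemize}
\item Their arguments begin with an elliptic curve over $\Q$. A Selmer section provides only an elliptic curve over each $\Q_v$ and a global projective representation. This turns out to be enough to run the modular method.
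\item Stoll \cite{stoll} treated curves whose Jacobian has a nonzero quotient with finite Mordell--Weil and Tate--Shafarevich groups. Here such a quotient is produced on an \'etale cover chosen according to the section, so nothing need be known about the Jacobian of $X$ itself.
\end{itemize}
Modularity was applied to finite descent on affine curves by Helm and Voloch \cite{hv}, and two dimensional representations were applied to birational sections by Stix \cite{stix}. For other approaches to Selmer sections see \cite{bs,bkl}.

I should say plainly that this falls short of what one would want. It does not extend the known potential automorphy theorems, for which see \cite{blggt}. Nor does it prove the section conjecture for all twisted Fermat curves: the method says nothing about a section whose residual representation agrees with that of a rational point and has large image.

\subsection{Neighbourhoods of a section}
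A \emph{neighbourhood} of a section $s$ is the finite \'etale cover $X'\to X$ given by an open subgroup of $\pi_1(X)$ containing $s(G_\Q)$. It is geometrically connected, and $s$ is also a section of $X'$. If $s$ is a Selmer section of $X$, then it is one of $X'$. Indeed, a conjugate of $s_{x_v}$ with image in $\pi_1(X')$ singles out a $\Q_v$-point of $X'$ above $x_v$ which induces it.

\begin{definition}
An abelian variety over $\Q$ is \emph{small} if its Mordell--Weil group and its Tate--Shafarevich group are finite. A section is \emph{controlled} if some neighbourhood of it has a nonconstant morphism to a small abelian variety.
\end{definition}

\begin{proposition}\label{controlled}
A controlled Selmer section is geometric. Moreover, if $Y\to X$ is a nonconstant morphism of curves and a section of $Y$ induces a controlled section of $X$, then it is itself controlled.
\end{proposition}
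\begin{proof}
Let $s$ be a controlled Selmer section. Every sufficiently deep neighbourhood $X'$ of $s$ has a nonconstant morphism to a small abelian variety, so $X'(\Q)$ is finite.

The adelic point of $X'$ attached to $s$ survives descent under every finite \'etale group scheme. To see this, pull the class of a torsor back along $s$; the result is a global class whose localizations are the fibers of the torsor at the local points (see also \cite{hs}). Now Stoll's theorem \cite[Theorem 8.6]{stoll} says that, on a curve with a nonconstant morphism to a small abelian variety, an adelic point surviving all finite abelian descents agrees with a rational point at all finite places. Hence $X'(\Q)$ is nonempty.

We finish with the limit argument of Nakamura and Tamagawa (see \cite{stix-book}). The inverse limit of the finite nonempty sets $X'(\Q)$ is nonempty. An element of it gives a point $x\in X(\Q)$ and a conjugate of $s_x$ whose image lies in every open subgroup containing $s(G_\Q)$. This conjugate is then equal to $s$.

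For the last assertion, take the preimage in $\pi_1(Y)$ of the open subgroup of $\pi_1(X)$ in question. The corresponding neighbourhood maps onto the given one.
\end{proof}

\subsection{The strategy}
In view of Proposition \ref{controlled}, we must show that every Selmer section $s$ of the curves listed in Theorem \ref{main} is controlled. There are four steps.
\begin{enumerate}
\item We pull back a hypergeometric family of elliptic curves to $X$. Its projectivized $p$-torsion extends across the singular fibers, so it can be evaluated at $s$.
\item We lift the resulting projective representation to a representation $\rho$ which, locally at each prime, is the $p$-torsion of an elliptic curve.
\item If $\rho$ is reducible or induced, a neighbourhood of $s$ maps to a modular curve, and we show that this modular curve maps to a small abelian variety.
\item Otherwise $\rho$ comes from a newform of bounded level without complex multiplication. We show in each case that there is no suitable newform.
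\end{enumerate}
Steps (1), (2) and (3) occupy sections \ref{sec:geom}, \ref{sec:lift} and \ref{sec:small} respectively. Step (4) is carried out in section \ref{sec:final} for the first two families of curves, and in section \ref{sec:symp} for the third.

\section{Geometry}\label{sec:geom}

\subsection{Two hypergeometric families}
Fix a prime $p\geq7$ and $r\in\{2,3\}$. Consider the Weierstrass equations
\begin{align*}
E_{a,c}&:\ \eta^2=\xi^3+2c\xi^2+a\xi, & \Delta&=64a^2(c^2-a), & c_4&=16(4c^2-3a) & &(r=2),\\
E_{a,c}&:\ \eta^2+3c\xi\eta+a\eta=\xi^3, & \Delta&=27a^3(c^3-a), & c_4&=9c(9c^3-8a) & &(r=3).
\end{align*}
In both cases $(0,0)$ is a point of order $r$. We write $E_t$ for $E_{t,1}$, so that
\begin{equation}\label{eq:j}
j(E_t)=\frac{64(4-3t)^3}{t^2(1-t)}\quad(r=2),\qquad j(E_t)=\frac{27(9-8t)^3}{t^3(1-t)}\quad(r=3).
\end{equation}
If $c\neq0$ and $t=a/c^r$, then $E_{a,c}$ is a quadratic twist of $E_t$. (The trivial twist is allowed, and is what occurs for $r=3$.)

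\begin{definition}
A nonconstant rational function $t$ on a curve $X$ has \emph{signature $(p,p,r)$} if all zeros of $t$ and of $1-t$ have order divisible by $p$, and all poles of $t$ have order divisible by $r$.
\end{definition}

Fix such a function and put $U=X\setminus t^{-1}\{0,1,\infty\}$. Then $E_t$ is an elliptic curve over $U$. Let $W$ be its $p$-torsion at a geometric base point, equipped with the Weil pairing.

\begin{lemma}\label{extends}
The homomorphism $\pi_1(U)\to\PGL(W)$ factors through a homomorphism $\Pi:\pi_1(X)\to\PGL(W)$.
\end{lemma}
\begin{proof}
We must check that inertia at each point of $X\setminus U$ acts on $W$ by scalars. At a zero of $t$ or of $1-t$, the function $c_4$ is a unit and the order of $\Delta$ is divisible by $p$. By the theory of the Tate curve, inertia acts trivially. At a pole of order $rm$ with uniformizer $\varpi$, the curve $E_{a,c}$ with $a=\varpi^{rm}t$ and $c=\varpi^m$ has good reduction. So inertia acts through $\pm1$.
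\end{proof}

\subsection{The local curves of a Selmer section}
Let $s$ be a Selmer section of $X$, and put $\Pi_s=\Pi\circ s:G_\Q\to\PGL(W)$.

\begin{lemma}\label{local}
For each prime $v$ there is a point $x_v\in U(\Q_v)$ with the following property. For any quadratic twist $E_v$ of $E_{t(x_v)}$, there is an isomorphism $E_v[p]\cong W$ which preserves the Weil pairing and carries the projective action of $G_v$ to $\Pi_s|_{G_v}$.
\end{lemma}
\begin{proof}
The class of $\Pi\circ s_x$ under conjugation by $\Pi(\pi_1(X_{\Qbar}))$ is a locally constant function of $x\in X(\Q_v)$. This follows from the implicit function theorem, applied to the finite \'etale cover defined by $\ker\Pi$. So we may move the local point of $s$ into $U(\Q_v)$ without changing this class.

A geometric path in $U$ from $x_v$ to the base point gives an isomorphism $E_{t(x_v)}[p]\cong W$ preserving the Weil pairing. Since $\pi_1(U_{\Qbar})$ surjects onto $\pi_1(X_{\Qbar})$, we can choose the path so that the projective action of $G_v$ is exactly $\Pi_s|_{G_v}$. A quadratic twist changes neither the pairing nor the projective action.
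\end{proof}

\section{Lifting the residual representation}\label{sec:lift}

\subsection{} We keep the notation of the previous section. We use the letter $v$ both for a prime and for its normalized valuation, and write $\eps$ for the mod $p$ cyclotomic character.

Call an elliptic curve over $\Q_v$ \emph{$p$-good} if it is semistable and its minimal discriminant has valuation divisible by $p$. The $p$-torsion of such a curve is unramified if $v\neq p$, and is finite flat if $v=p$; see \cite[\S2.9, \S4.1]{serre-duke}. We will use freely the fact that an elliptic curve with $v(j)<0$ has a quadratic twist with multiplicative reduction, whose minimal discriminant has valuation $-v(j)$.

\begin{proposition}\label{lift}
Suppose that the twists $E_v$ of Lemma \ref{local} have been chosen to be $p$-good for all but finitely many $v$. After replacing some of them by their unramified quadratic twists, we can find a continuous lift $\rho:G_\Q\to\GL_2(\Fbar_p)$ of $\Pi_s$ such that $\det\rho=\eps$ and
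$$\rho|_{G_v}\cong E_v[p]\otimes\Fbar_p\qquad\text{for every prime }v.$$
\end{proposition}
\begin{proof}
The group $\Fbar_p^\times$ is a direct summand of $\Q/\Z$, and $H^2(G_\Q,\Q/\Z)=0$ by a theorem of Tate \cite[\S6]{serre-durham}. So $\Pi_s$ has some continuous lift $\rho_0$.

By Lemma \ref{local}, $\rho_0|_{G_v}\cong E_v[p]\otimes\chi_v$ for a character $\chi_v:G_v\to\Fbar_p^\times$. Almost all the $\chi_v$ are unramified. By class field theory over $\Q$, there is a global character $\chi$ which agrees with $\chi_v$ on inertia for every prime $v$. Put $\rho=\rho_0\otimes\chi^{-1}$, so that $\rho|_{G_v}\cong E_v[p]\otimes\psi_v$ with $\psi_v$ unramified.

The character $\eps^{-1}\det\rho$ restricts to $\psi_v^2$ on $G_v$. It is unramified at all primes, and hence trivial. Thus $\det\rho=\eps$ and $\psi_v^2=1$, and we absorb $\psi_v$ into $E_v$.
\end{proof}

Note that unramified twists do not affect conductors or the valuations of minimal discriminants.

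\section{Constructing a `small' quotient}\label{sec:small}

\subsection{} Let $H\subset\PGL_2(\F_p)$ be a Borel subgroup or the normalizer of a Cartan subgroup. Write $X(r,H)$ for the compactified modular curve over $\Q$ of elliptic curves with a subgroup of order $r$ and an $H$-structure on the $p$-torsion.

\begin{proposition}\label{modular}
For $r\in\{2,3\}$ and $p\geq7$, the curve $X(r,H)$ has a nonconstant morphism to a small abelian variety.
\end{proposition}
\begin{proof}
By the theorem of Kolyvagin and Logachev \cite{kl}, completed by the nonvanishing results of \cite{bfh,mm}, the abelian variety $A_f$ attached to a weight 2 newform $f$ on $\Gamma_0(N)$ is small if $L(f,1)\neq0$.

Suppose first that $H$ is a Borel subgroup, so that $X(r,H)=X_0(rp)$. This curve has positive genus, because $rp$ is not among $1,\dots,10,12,13,16,18,25$. The cusps $0$ and $\infty$ are distinct, so by Abel's theorem integration from $0$ to $\infty$ is a nonzero functional on the holomorphic differentials. Hence some newform $f$ of level dividing $rp$ has $L(f,1)\neq0$. We obtain a nonconstant morphism $\phi:X_0(rp)\to A_f$.

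Next suppose that $H$ normalizes a split Cartan subgroup. An $H$-structure is then an unordered pair $\{C,C'\}$ of distinct subgroups of order $p$. Suppressing the subgroup of order $r$, we have a morphism
$$X(r,H)\to A_f,\qquad (E,\{C,C'\})\mapsto\phi(E,C)+\phi(E,C').$$
Suppose it were constant, with value $b$. Applying this to the three pairs formed from three distinct subgroups $C,C',C''$ would give $2\phi(E,C)=b$ for all $(E,C)$. That is impossible, since $\phi$ is nonconstant.

Finally, suppose that $H$ normalizes a nonsplit Cartan subgroup. Darmon and Merel \cite[\S\S6--7]{dm}, extending a theorem of Chen, show that the Jacobian of $X(r,H)$ is isogenous to the $p$-new part of the Jacobian of $X_0(rp^2)/w_{p^2}$. They also show that the winding quotient of the latter is nonzero. This quotient is isogenous to a product of varieties $A_f$ with $L(f,1)\neq0$, so it is small. Mapping the curve to its Jacobian by means of a rational divisor of positive degree gives the required morphism.
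\end{proof}

\begin{proposition}\label{smallimage}
If a lift $\rho:G_\Q\to\GL_2(\Fbar_p)$ of $\Pi_s$ is reducible, or is induced from a quadratic field, then $s$ is controlled.
\end{proposition}
\begin{proof}
The image $\Gamma\subset\PGL_2(\F_p)$ of $\Pi_s$ preserves a point or an unordered pair of points in $\Pj^1(\Fbar_p)$. We claim that it preserves such a set which is defined over $\F_p$.

The fixed locus of a nontrivial element of $\PGL_2(\F_p)$ is a set of one or two points, and is defined over $\F_p$. This settles the claim if $\Gamma$ is cyclic, the trivial group being clear. It also settles it if $\Gamma$ preserves a pair and has order greater than 2, for then a nontrivial element fixes both points. Lastly, if a nontrivial $\Gamma$ fixes a point, then it fixes all the Galois conjugates of that point, and there are at most two of them.

So $\Gamma$ lies in a subgroup $H$ as above. The open subgroup $\Pi^{-1}(H)$ defines a neighbourhood $X'$ of $s$. Over the generic point of $X'$, the curve $E_t$ has a point of order $r$ and an $H$-structure. This gives a morphism $X'\to X(r,H)$, which is nonconstant by \eqref{eq:j}. Now apply Proposition \ref{modular}.
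\end{proof}

\section{Assembling the argument}\label{sec:final}

\subsection{} It is convenient to collect what has been proved in a form which applies to any curve carrying a function of signature $(p,p,r)$.

\begin{theorem}\label{dichotomy}
Let $p\geq7$, let $t$ have signature $(p,p,r)$ on $X$, and let $s$ be a Selmer section of $X$. Suppose that the twists $E_v$ of Lemma \ref{local} are $p$-good outside a finite set $\Sigma$ of primes not containing $p$. Let $N$ be the product of the conductors of the $E_v$ for $v\in\Sigma$. Then at least one of the following holds.
\begin{enumerate}
\item The section $s$ is controlled.
\item The representation $\rho$ of Proposition \ref{lift} is irreducible, and arises from a newform $f$ without complex multiplication, of weight 2, trivial character and level dividing $N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $s$ is not controlled. By Proposition \ref{smallimage}, $\rho$ is irreducible and is not induced. It has determinant $\eps$, so it is odd. It is finite flat at $p$, so its Serre weight is 2 \cite[\S2.8]{serre-duke}. Its prime-to-$p$ conductor divides $N$.

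Serre's conjecture, proved by Khare and Wintenberger \cite{kw} together with \cite{kisin}, now gives a newform $f$ of weight 2, trivial character and level dividing $N$. If $f$ had complex multiplication, then $\rho$ would be induced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, case (1)]
On the curve $y^r=x^p+1$ take $t=x^p/y^r$, so that $1-t=1/y^r$. The zeros of $t$ have order $p$, the zero of $1-t$ has order $rp$, and the poles have order $r$. Thus $t$ has signature $(p,p,r)$.

Let $s$ be a Selmer section, let $v$ be a prime, and let $(x,y)$ be the coordinates of the point $x_v\in U(\Q_v)$. There are two possibilities.

Suppose that $v(x)=0$. Then $v(y)\geq0$, and we take $E_v=E_{a,c}$ with $a=x^p$ and $c=y$. This equation is integral, and its discriminant is $64x^{2p}$ or $27x^{3p}$. So $E_v$ has good reduction if $v\neq r$. If $v=r$, Ogg's formula bounds the conductor exponent by $v(\Delta)$, so the conductor divides $64$ or $27$ respectively.

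Suppose instead that $v(x)\neq0$. If $v(x)>0$ then $v(t)=p\,v(x)$, and if $v(x)<0$ then $v(1-t)=-p\,v(x)$. So one of $v(t)$ and $v(1-t)$ is a positive multiple of $p$, and the other is zero. For $v\neq r$ the quantity $c_4$ of $E_t$ is a unit, and $E_v=E_t$ is $p$-good. For $v=r$, formula \eqref{eq:j} gives
\begin{align*}
v(j)&=12-2v(t)\quad\text{or}\quad v(j)=6-v(1-t) && (r=2),\\
v(j)&=9-3v(t)\quad\text{or}\quad v(j)=3-v(1-t) && (r=3),
\end{align*}
according as $v(t)$ or $v(1-t)$ is positive. These are all negative because $p\geq7$, and we take $E_v$ to be a twist with multiplicative reduction.

So Theorem \ref{dichotomy} applies with $\Sigma=\{r\}$ and with $N$ dividing $64$ or $27$. There are exactly three weight 2 newforms with trivial character and level dividing one of these numbers. They have levels $27$, $32$ and $64$, and all three have complex multiplication \cite{cremona}. Hence $s$ is controlled.
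\end{proof}

\subsection{Twisted Fermat curves}\label{ssec:fermat}
Now let $X$ be the curve $Ax^p+By^p=Cz^p$, with $p\geq7$. Let $S$ be a finite set of primes containing those dividing $2ABC$, and suppose that $p\notin S$. Put
$$\lambda=\frac{Ax^p}{Cz^p},\qquad t=\frac{4\lambda}{(1+\lambda)^2},\qquad\text{so that}\qquad 1-t=\Bigl(\frac{1-\lambda}{1+\lambda}\Bigr)^2.$$
The divisors of $\lambda$ and $1-\lambda$ are divisible by $p$, so $t$ has signature $(p,p,2)$. The curve $E_t$ is a quadratic twist of the Legendre curve $\eta^2=\xi(\xi-1)(\xi-\lambda)$, which is $E_{a,c}$ for $a=\lambda$ and $c=-(1+\lambda)/2$. In particular all its twists have rational 2-torsion, and
$$j(E_t)=\frac{256(\lambda^2-\lambda+1)^3}{\lambda^2(1-\lambda)^2}.$$

Let $s$ be a Selmer section. At the point $x_v$, the two smallest of the valuations of $Ax^p$, $By^p$ and $Cz^p$ are equal. Let $m_v\geq0$ be the amount by which the third exceeds them. If $m_v=0$ then $v$ is odd and the Legendre curve has good reduction. If $m_v>0$ then
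\begin{equation}\label{eq:vj}
v(j)=8v(2)-2m_v.
\end{equation}
For $v\notin S$ the integer $m_v$ is divisible by $p$, so we can choose $E_v$ to be $p$-good. The conductor exponent of an elliptic curve over $\Q_v$ is at most 8. Thus Theorem \ref{dichotomy} applies with $\Sigma=S$ and with $N$ dividing $\prod_{v\in S}v^8$.

\begin{lemma}\label{rational}
There is a constant $c(S)$ with the following property. If $p>c(S)$ and $s$ is not controlled, then the newform $f$ of Theorem \ref{dichotomy} is attached to an elliptic curve $E$ over $\Q$ all of whose 2-torsion points are rational.
\end{lemma}
\begin{proof}
This is Mazur's argument. For a prime $q\notin S$, put
$$T_q=\{a\in\Z:\ |a|\leq q+1,\ \ a\equiv q+1 \bmod 4\}.$$
If $q\neq p$, then the trace of $\rho(\Frob_q)$ is the reduction of an element of $T_q$. Indeed $\rho|_{G_q}$ is the $p$-torsion of $E_q$. Either $E_q$ has good reduction, and its number of points is divisible by 4, or it has multiplicative reduction and the trace is $\pm(q+1)$.

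The form $f$ belongs to a finite set depending only on $S$. Suppose that $a_q(f)\notin T_q$ for some $q\notin S$, and fix such a $q$ for each such $f$. Then either $p=q$, or $p$ divides the norm of the nonzero algebraic integer $\prod_{a\in T_q}(a_q(f)-a)$. This bounds $p$ in terms of $S$.

So for large $p$ we have $a_q(f)\in T_q$ for all $q\notin S$. Then $f$ is attached to an elliptic curve over $\Q$ whose number of points modulo $q$ is divisible by 4 for all $q\notin S$. By a theorem of Katz \cite{katz}, an isogenous curve has a rational torsion subgroup of order divisible by 4. If that curve has a rational point $P$ of order 4, then its quotient by $\langle2P\rangle$ has rational 2-torsion. Otherwise it has rational 2-torsion itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, case (2)]
Take $p\geq 7$ larger than $c(S)$ and than all primes in $S$, and suppose that $s$ is not controlled. The curve $E$ of Lemma \ref{rational} is a twist of a Legendre curve with some parameter $\lambda_0\in\Q$. It has good reduction outside $S$, so its $j$-invariant is $S$-integral. This forces $\lambda_0$ and $1-\lambda_0$ to be $S$-units. By hypothesis $\lambda_0\in\{-1,2,1/2\}$, so $j(E)=1728$. But then $f$ has complex multiplication, contrary to Theorem \ref{dichotomy}.
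\end{proof}

\section{A symplectic argument}\label{sec:symp}

\subsection{} In the remaining case the unit equation may have further solutions. Following \cite{hk}, we exclude them using the Weil pairing. This is possible because the isomorphisms of Lemma \ref{local} respect a single pairing on $W$, even though the curves $E_v$ do not come from a global curve.

Fix a primitive $p$th root of unity $\zeta\in\Qbar$, and use it to regard Weil pairings as $\F_p$-valued. A nontrivial unipotent automorphism of a symplectic plane over $\F_p$ has the form
$$w\mapsto w+\mu\langle w,w_0\rangle w_0,$$
and the class of $\mu$ in $\F_p^\times/(\F_p^\times)^2$ is well defined. We call it the \emph{invariant} of the automorphism, or of its image in the projective group. Multiplying the pairing by $u$ multiplies every invariant by the class of $u$.

For a prime $v\neq p$, choose an inertia element $\tau_v$ which multiplies a $p$th root of a uniformizer by $\zeta$. Suppose that an elliptic curve over $\Q_v$ has multiplicative reduction and minimal discriminant $\Delta$, with $p\nmid v(\Delta)$. By the theory of the Tate curve, $\tau_v$ acts on its $p$-torsion as a unipotent element of invariant $\sigma\,v(\Delta)$. Here $\sigma$ is a sign depending only on the convention for the Weil pairing. (This is the computation behind the criterion of Kraus and Oesterl\'e \cite{ko}.)

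\begin{proof}[Proof of Theorem \ref{main}, case (3)]
Let $S$ be the set of primes dividing $2ABC$, and let $N_0$ be their product. Fix a prime $l$ dividing $ABC$, and let $e=v_l(ABC)$. Suppose that $p\geq7$ is larger than $c(S)$, than the primes in $S$, and than all exponents in the factorization of $ABC$. Suppose that $s$ is a Selmer section which is not controlled.

\emph{Step 1: the local curves.} Since $ABC$ is odd, $m_2$ is divisible by $p$, and it is positive by \S\ref{ssec:fermat}. By \eqref{eq:vj} we may choose $E_2$ to have multiplicative reduction, and then
$$v_2(\Delta(E_2))=2m_2-8\equiv-8 \pmod p.$$
Now let $v$ divide $ABC$. Modulo $p$, the valuations of the three terms of the equation are $0$, $0$ and $v(ABC)$ in some order, and the last of these is nonzero. So the two equal valuations are those divisible by $p$, and $m_v$ is positive and congruent to $v(ABC)$. Again we choose $E_v$ to have multiplicative reduction, and
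$$v(\Delta(E_v))\equiv 2v(ABC) \pmod p.$$
With these choices $N=N_0$, and $\rho$ is ramified at every prime in $S$.

\emph{Step 2: the global curve.} By Lemma \ref{rational}, $\rho\cong E[p]\otimes\Fbar_p$ for an elliptic curve $E$ over $\Q$ of conductor dividing $N_0$. The conductor is exactly $N_0$, and $p\nmid v(\Delta(E))$ for $v\in S$, because $\rho$ is ramified at these primes.

The image of $\Pi_s$ is irreducible and contains a nontrivial unipotent element. So it contains the image of $\SL(W)$, and its centralizer in $\PGL_2(\Fbar_p)$ is trivial. The projective isomorphism between $\Pi_s$ and $E[p]$ is therefore unique, and hence is defined over $\F_p$. Lift it to a linear isomorphism $W\to E[p]$. This multiplies the Weil pairing by some $u\in\F_p^\times$.

\emph{Step 3: comparing invariants.} For $v=2$ and $v=l$, we compute the invariant of $\Pi_s(\tau_v)$ in two ways. Lemma \ref{local} gives $\sigma\,v(\Delta(E_v))$, while Step 2 gives $u\,\sigma\,v(\Delta(E))$. Multiplying the two resulting equalities eliminates $u$ and $\sigma$. By Step 1, we conclude that
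$$-16\,e\,v_2(\Delta(E))\,v_l(\Delta(E))$$
is a nonzero square modulo $p$.

\emph{Step 4: the choice of $M$.} There are only finitely many elliptic curves of conductor $N_0$. Choose $M$ divisible by 8 and by the positive integer $e\,v_2(\Delta(E))\,v_l(\Delta(E))$ for each of them. Take it so large that $M-1$ exceeds the lower bounds imposed on $p$ above.

If $p\equiv-1\pmod M$, then quadratic reciprocity shows that every prime factor of $M$ is a square modulo $p$, while $-1$ is not. This contradicts Step 3. So every Selmer section is controlled, and the proof of Theorem \ref{main} is complete.
\end{proof}

\end{document}
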